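\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\lam}{\lambda}
\newcommand{\Ups}{\Upsilon}
\newcommand{\tPhi}{\tilde\Phi}
\newcommand{\ol}{\overline}
\newcommand{\oB}{\overline{\mathrm B}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Global Dynamic\\[1ex] Bifurcation Theorems for Local Semiflows}
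\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
{\footnotesize
\noindent{\bf Abstract.} Zhou and Li proved three global bifurcation theorems for compact invariant sets of local semiflows on complete metric spaces. For evolution equations these give the Rabinowitz alternative with no parity condition on the crossing number. We deduce all three from one identity. A bounded branch meets the trivial branch inside finitely many parameter intervals, and the wedge of the Conley indices of the trivial equilibrium at their left ends equals the wedge at their right ends. The identity follows from additivity and continuation of the index by telescoping. The argument also removes from the second and third theorems the assumption that all bifurcation values are isolated.

\medskip
\noindent{\bf Keywords:} Local semiflow, global dynamic bifurcation, Conley index, evolution equation.

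\smallskip
\noindent{\bf 2020 MSC:} 37B30, 37G10, 37L10, 35B32.
}

\section{Introduction}

Global bifurcation theory asks how far a branch of solutions extends after it leaves a trivial solution. For stationary problems the basic answer is the theorem of Rabinowitz \cite{Rab}: a branch issuing from an eigenvalue of odd multiplicity is unbounded or returns to the trivial solutions at another eigenvalue. The parity condition comes from the use of degree theory.

If one follows compact invariant sets instead of equilibria, the Conley index \cite{Con,Ryb} can replace the degree, and it detects every change in the unstable dimension. Ward \cite{Ward} used it to obtain global continua of bounded solutions over a parameter interval containing a single bifurcation value. Li and Wang \cite{LW} allowed several bifurcation values for the equation
\begin{equation}\label{e:evol}
u_t+Au=f_\lam(u),
\end{equation}
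where $A$ is sectorial with compact resolvent. Zhou and Li \cite{ZL} then worked with a weaker notion of branch, for a family of local semiflows $\Phi_\lam$ with a common equilibrium $\theta$. They proved the following about the branch $\Gamma$ of a bifurcation point $(\theta,\lam_0)$ at which the index of $\theta$ changes.
\begin{enumerate}
\item[(i)] If $\Gamma$ is bounded, it meets $\{\theta\}\times\R$ at or beyond another bifurcation value.
\item[(ii)] If in addition the bifurcation values are isolated, and the index of $\theta$ is a sphere at all other values, then a bounded $\Gamma$ contains another bifurcation point.
\item[(iii)] If moreover these spheres are different whenever a bifurcation value separates them, then $\Gamma$ is unbounded.
\end{enumerate}
These are \cite[Theorems 4.1, 4.3, 4.4]{ZL}. All our references and comparisons are to the arXiv text of that paper, whose proof is the only one we know.

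There, (i) is proved by enclosing $\Gamma$ in a neighborhood in the product space, attaching a thin tube around the trivial branch, and verifying that the resulting regions are isolating. This takes a long chain of small constants. For (ii) and (iii) the construction is repeated over a partition of the parameter axis. An induction then shows that the nontrivial part of the invariant set has trivial index at the division points. It relies on the fact that a sphere is not a nontrivial wedge \cite[Chap.~I, Lemma 11.7]{Ryb}.

In this paper we obtain (i)--(iii) from the single identity
\begin{equation}\label{e:intro}
h(\Phi_{a_1},\theta)\vee\cdots\vee h(\Phi_{a_n},\theta)
=h(\Phi_{b_1},\theta)\vee\cdots\vee h(\Phi_{b_n},\theta).
\end{equation}
Here $h$ is the Conley index, and the intervals $[a_i,b_i]$ cover the parameters at which a bounded branch touches $\theta$; see Proposition \ref{p:main}. Two things make the proof short. First, we isolate invariant sets one section at a time, so no tubes or composite regions are needed. Second, we do not show that the nontrivial part has trivial index at the division points: its index drops out of a telescoping wedge, whatever it is. Statement (i) is the case $n=1$ of \eqref{e:intro}, and (ii) and (iii) follow by comparing the dimensions of the spheres on the two sides. We do not need all bifurcation values to be isolated.

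Separating the branch from the other solutions is the method of Rabinowitz \cite{Rab}. Continuing the index along the sections of a compact set goes back to Ward \cite{Ward}. The idea of following the nontrivial part alternately with and without $\theta$ is taken from \cite{ZL}. The model for \eqref{e:intro} is the classical fact that the jumps of the fixed point index along a bounded branch add up to zero; see \cite[Chap.~3]{Nir}. What we add is the identity for homotopy types, which can be proved although the wedge has no subtraction, and the reduction of the three theorems to it. No result of \cite{ZL}, \cite{LW} or \cite{Ward} is used.

Section 2 lists the standard facts we need. Section 3 defines the branch and proves \eqref{e:intro}. The three theorems are deduced in Section 4, and Section 5 recovers their consequences for \eqref{e:evol}. The elliptic application in \cite[Section 6]{ZL} is built on (iii), and we do not repeat it.

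\section{Preliminaries}

\subsection{Topological facts}

In a metric space we write $\oB(A,r)=\{y\mid d(y,A)\le r\}$, with $\oB(\emptyset,r)=\emptyset$.

\begin{lemma}[{\cite[Chap.~I]{Why}}]\label{l:top}
Let $C$ be a component of a compact metric space $P$, and let $F\subset P$ be closed and disjoint from $C$. Then some open and closed subset of $P$ contains $C$ and is disjoint from $F$.
\end{lemma}

The wedge $\vee$ of pointed homotopy types is commutative and associative, and the type $\ol0$ of a point is neutral for it. Let $\Sigma^p$ be the type of the pointed $p$-sphere. The $q$-th reduced homology group of a finite wedge of spheres has rank equal to the number of $q$-spheres in it. Hence
\begin{equation}\label{e:spheres}
\bigvee_{i=1}^n\Sigma^{p_i}=\bigvee_{i=1}^n\Sigma^{q_i}
\quad\Longrightarrow\quad
(p_i)\mbox{ is a permutation of }(q_i).
\end{equation}

\subsection{Local semiflows}

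A local semiflow $\Phi$ on a complete metric space $X$ is {\em asymptotically compact} if every bounded set $B$ is strongly admissible in the sense of \cite{Ryb}. This means that a solution which stays in $B$ exists for all positive time, and that $\Phi(t_j)x_j$ has a convergent subsequence whenever $t_j\to\infty$ and $\Phi([0,t_j])x_j\subset B$. We consider only such semiflows.

A {\em complete orbit} is the image of a solution defined on all of $\R$. A set is {\em invariant} if it is a union of complete orbits. We write $I(\Phi,N)$ for the union of the complete orbits contained in $N$.

\begin{lemma}[{\cite[Chap.~I, \S4]{Ryb}}]\label{l:comp}
If $N$ is closed and bounded, then $I(\Phi,N)$ is compact.
\end{lemma}

Taking $N=\ol S$, we see that the closure of a bounded invariant set $S$ is compact and invariant.

\subsection{Conley index}

A closed bounded set $N$ is an {\em isolating neighborhood} if $S=I(\Phi,N)$ lies in $\Int N$. The set $S$ is then called {\em isolated}. Its Conley index $h(\Phi,S)$ is a pointed homotopy type independent of $N$, and $h(\Phi,\emptyset)=\ol0$.

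From now on $\{\Phi_\lam\}_{\lam\in\R}$ is a family of local semiflows on $X$. We give $\sX=X\times\R$ the metric $d(x,y)+|\lam-\lam'|$. As in \cite{ZL}, we assume that
$$\tPhi(t)(x,\lam)=(\Phi_\lam(t)x,\lam)$$
defines an asymptotically compact local semiflow on $\sX$. The abstract theorems use only the following two properties of the index.

\begin{lemma}[{\cite[Chap.~I, \S10 and Theorem 12.2]{Ryb}}]\label{l:index}
\mbox{}
\begin{enumerate}
\item[$(1)$] If $S_1$ and $S_2$ are disjoint isolated invariant sets of $\Phi_\lam$, then $S_1\cup S_2$ is isolated and $h(\Phi_\lam,S_1\cup S_2)=h(\Phi_\lam,S_1)\vee h(\Phi_\lam,S_2)$.
\item[$(2)$] If one set $N$ is an isolating neighborhood of $\Phi_\lam$ for all $\lam$ in an interval $W$, then $h(\Phi_\lam,I(\Phi_\lam,N))$ is constant on $W$.
\end{enumerate}
\end{lemma}

\section{Dynamic Bifurcation Branch}

Let $\theta$ be an equilibrium of every $\Phi_\lam$, and put $\cT=\{\theta\}\times\R$. The definitions in this section are those of \cite[Section 3]{ZL}.

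\begin{definition}
We call $\lam_0$ a {\em bifurcation value}, and $(\theta,\lam_0)$ a {\em bifurcation point}, if every neighborhood of $(\theta,\lam_0)$ contains a set $C\times\{\lam\}$, where $C\ne\{\theta\}$ is a nonempty compact invariant set of $\Phi_\lam$. The set of bifurcation values is denoted by $\Ups$.
\end{definition}

Clearly $\Ups$ is closed, and
\begin{equation}\label{e:bif}
\lam\in\Ups,\quad(\theta,\lam)\in\Int\cN
\quad\Longrightarrow\quad
(\theta,\lam)\in\ol{I(\tPhi,\cN)\sm\cT}.
\end{equation}
If $\lam_*\notin\Ups$, then one small closed ball isolates $\{\theta\}$ for all $\lam$ near $\lam_*$. So by Lemma \ref{l:index}(2),
$$e(\lam):=h(\Phi_\lam,\{\theta\})$$
is defined and locally constant on $\R\sm\Ups$. At an isolated point $\lam_0$ of $\Ups$ it therefore has one-sided values $e(\lam_0^\pm)$. Such a bifurcation value, and the point $(\theta,\lam_0)$, are called {\em essential} if $e(\lam_0^-)\ne e(\lam_0^+)$.

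Let $\cN\subset\sX$ be closed and bounded. Denote by $\sP(\cN)$ the closure of the union of all sets $C\times\{\lam\}\subset\cN$, where $C\neq\{\theta\}$ is a connected compact invariant set of $\Phi_\lam$. By Lemma \ref{l:comp}, $\sP(\cN)$ is compact and invariant. If a complete orbit in $\cN$ is not contained in $\cT$, its closure is one of these sets $C\times\{\lam\}$. Hence
\begin{equation}\label{e:P}
I(\tPhi,\cN)\subset\sP(\cN)\cup\cT.
\end{equation}
Let $\lam_0\in\Ups$, and let $\cN_j$ be the closed ball of radius $j\geq1$ about $(\theta,\lam_0)$. Then $(\theta,\lam_0)\in\sP(\cN_j)$ by \eqref{e:bif} and \eqref{e:P}.

\begin{definition}
Let $\Gamma_j$ be the component of $(\theta,\lam_0)$ in $\sP(\cN_j)$. The {\em global dynamic bifurcation branch} of $(\theta,\lam_0)$ is $\Gamma=\bigcup_{j\ge1}\Gamma_j$.
\end{definition}

We first replace a bounded branch by a set that is isolated except for the presence of $\cT$.

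\begin{lemma}\label{l:sep}
Suppose that $\Gamma$ is bounded. Let $Z\subset\R$ be a closed set such that $\Gamma\cap(\{\theta\}\times Z)=\emptyset$. Then there are a compact invariant set $\cK$ of $\tPhi$ and a number $r>0$ with
\begin{equation}\label{e:iso}
I(\tPhi,\oB(\cK,r))\subset\cK\cup\cT,
\end{equation}
such that the compact set $J=\{\lam\mid(\theta,\lam)\in\cK\}$ contains $\lam_0$ and is disjoint from $Z$.
\end{lemma}

\begin{proof}
Choose $j$ with $\Gamma\subset\Int\cN_j$, and write $\sP=\sP(\cN_j)$. The component $\Gamma_j$ of $\sP$ misses the closed set $\partial\cN_j\cup(\{\theta\}\times Z)$. By Lemma \ref{l:top}, so does some open and closed subset $\cK\supset\Gamma_j$ of $\sP$. It is compact, and it is invariant because orbits are connected. Choose $r>0$ so that $\oB(\cK,r)$ lies in $\cN_j$ and misses the compact set $\sP\sm\cK$. Then \eqref{e:iso} follows from \eqref{e:P}.
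\end{proof}

For the rest of this section $\cK$, $r$ and $J$ are as in Lemma \ref{l:sep}. Put $K_\lam=\{x\mid(x,\lam)\in\cK\}$, and write
$$
k(\lam)=h(\Phi_\lam,K_\lam),\qquad s(\lam)=h(\Phi_\lam,K_\lam\cup\{\theta\})
$$
whenever the set in question is isolated.

\begin{lemma}\label{l:loc}
If $\lam_*\notin J$, then $k$ is defined and constant near $\lam_*$. If $\lam_*\in J$, then $s$ is defined and constant near $\lam_*$.
\end{lemma}

\begin{proof}
Let $N=\oB(K_{\lam_*},\delta)$ with $0<\delta\le r/2$. If $\lam_*\in J$, then $\theta\in\Int N$. If $\lam_*\notin J$, take $\delta$ so small that $\theta\notin N$.

For all $\lam$ in some open interval $W\ni\lam_*$ we have
$$K_\lam\subset\Int N,\qquad N\times\{\lam\}\subset\oB(\cK,r).$$
The first inclusion holds because $\cK$ is compact, and the second holds once $|\lam-\lam_*|\le r/2$. By invariance of $K_\lam$ and \eqref{e:iso},
$$K_\lam\subset I(\Phi_\lam,N)\subset K_\lam\cup\{\theta\},\qquad\lam\in W.$$
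Thus, for all $\lam\in W$, the set $N$ isolates $K_\lam$ if $\lam_*\notin J$, and it isolates $K_\lam\cup\{\theta\}$ if $\lam_*\in J$. Apply Lemma \ref{l:index}(2).
\end{proof}

\begin{proposition}\label{p:main}
Let $a_1<b_1<a_2<\cdots<a_n<b_n$ satisfy
\begin{equation}\label{e:cover}
J\subset\bigcup_{i=1}^n(a_i,b_i),\qquad \Ups\cap\bigcup_{i=1}^n[a_i,b_i]\subset J.
\end{equation}
Then no $a_i$ or $b_i$ is a bifurcation value, and
\begin{equation}\label{e:main}
e(a_1)\vee\cdots\vee e(a_n)=e(b_1)\vee\cdots\vee e(b_n).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:cover} the endpoints lie in the open set $\R\sm(J\cup\Ups)$. On this set $s=k\vee e$ by Lemma \ref{l:index}(1), so $s$ is locally constant there. It is also constant near each point of $J$, by Lemma \ref{l:loc}. These two cases cover $[a_i,b_i]$, again by \eqref{e:cover}. Hence $s(a_i)=s(b_i)$, that is,
\begin{equation}\label{e:in}
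k(a_i)\vee e(a_i)=k(b_i)\vee e(b_i),\qquad 1\le i\le n.
\end{equation}
The function $k$ is constant on each interval disjoint from $J$, and $K_\lam$ is empty for large $|\lam|$. Hence
\begin{equation}\label{e:out}
k(a_1)=\ol0,\qquad k(b_i)=k(a_{i+1})\quad(1\le i<n),\qquad k(b_n)=\ol0.
\end{equation}
Now start from $k(a_1)\vee e(a_1)\vee\cdots\vee e(a_n)$, and apply \eqref{e:in} and \eqref{e:out} alternately to move the $k$-term to the right:
\begin{align*}
e(a_1)\vee\cdots\vee e(a_n)
&=k(a_1)\vee e(a_1)\vee e(a_2)\vee\cdots\vee e(a_n)\\
&=e(b_1)\vee k(a_2)\vee e(a_2)\vee\cdots\vee e(a_n)\\
&=\cdots=e(b_1)\vee\cdots\vee e(b_n)\vee k(b_n).
\end{align*}
Since $k(b_n)=\ol0$, this is \eqref{e:main}.
\end{proof}

\section{Global Dynamic Bifurcation}

Throughout this section $\Gamma$ is the global dynamic bifurcation branch of $(\theta,\lam_0)$.

\subsection{The first theorem: return to the trivial branch}

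\begin{theorem}[{\cite[Theorem 4.1]{ZL}}]\label{t:1}
Let $(\theta,\lam_0)$ be an essential bifurcation point. Then $\Gamma$ is unbounded, or it contains a point $(\theta,\mu_0)$ such that the closed interval between $\lam_0$ and $\mu_0$ contains a bifurcation value $\lam_1\ne\lam_0$.
\end{theorem}

\begin{proof}
Let $U$ be the largest open interval with $U\cap\Ups=\{\lam_0\}$. Its finite endpoints are bifurcation values. So if both alternatives fail, Lemma \ref{l:sep} applies with $Z=\R\sm U$ and gives $\lam_0\in J\subset U$. Choose $[a,b]\subset U$ with $J\subset(a,b)$. Proposition \ref{p:main} with $n=1$ yields
$$e(\lam_0^-)=e(a)=e(b)=e(\lam_0^+),$$
a contradiction.
\end{proof}

\subsection{The second theorem: the Rabinowitz alternative}

We keep the labels of \cite{ZL} for the hypotheses. Their hypothesis (H1), that every bifurcation value is isolated, is not needed for the theorems of this section.
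\begin{enumerate}
\item[(H2)] For each $\lam\notin\Ups$ there is an integer $p(\lam)\ge0$ with $e(\lam)=\Sigma^{p(\lam)}$.
\end{enumerate}
Under this hypothesis Proposition \ref{p:main} becomes a statement about integers.

\begin{lemma}\label{l:perm}
Assume {\rm(H2)}, and let $J$ be as in Lemma \ref{l:sep}. There are numbers $a_1<b_1<\cdots<a_n<b_n$ outside $\Ups$, with $n\ge1$, such that:
\begin{enumerate}
\item[$(1)$] each $(a_i,b_i)$ meets $\Ups$, and $\Ups\cap\bigcup_i(a_i,b_i)=\Ups\cap J$;
\item[$(2)$] $(p(a_1),\dots,p(a_n))$ is a permutation of $(p(b_1),\dots,p(b_n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $E=\oB(J,r/2)$ is a union of intervals of length $r$, so it has finitely many components $[a_i,b_i]$. It contains $J$ in its interior. If $\lam\in E\cap\Ups$, then $\oB(\cK,r)$ is a neighborhood of $(\theta,\lam)$, so $(\theta,\lam)\in\cK$ by \eqref{e:bif} and \eqref{e:iso}. Thus \eqref{e:cover} holds, and (2) follows from \eqref{e:main} and \eqref{e:spheres}.

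Now discard the components that miss $\Ups$. Each of them has $p(a_i)=p(b_i)$, so (2) is preserved. The component containing $\lam_0$ remains, and (1) holds.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{ZL}}, without {\rm(H1)}]\label{t:2}
Assume {\rm(H2)}, and let $(\theta,\lam_0)$ be an essential bifurcation point. Then $\Gamma$ is unbounded, or it contains a bifurcation point $(\theta,\lam_1)$ with $\lam_1\ne\lam_0$.
\end{theorem}

\begin{proof}
If both alternatives fail, Lemma \ref{l:sep} applies with the closed set $Z=\Ups\sm\{\lam_0\}$ and gives $\Ups\cap J=\{\lam_0\}$. Then $n=1$ in Lemma \ref{l:perm}, so $e(\lam_0^-)=e(a_1)=e(b_1)=e(\lam_0^+)$, a contradiction.
\end{proof}

\subsection{The third theorem: unbounded branches}

\begin{enumerate}
\item[(H3)] If $a<b$ lie outside $\Ups$ and $(a,b)$ meets $\Ups$, then $e(a)\ne e(b)$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 4.4]{ZL}}, without {\rm(H1)}]\label{t:3}
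Assume {\rm(H2)} and {\rm(H3)}. Then the branch $\Gamma$ of every bifurcation point is unbounded.
\end{theorem}

\begin{proof}
If $\Gamma$ is bounded, apply Lemma \ref{l:sep} with $Z=\emptyset$. By Lemma \ref{l:perm}, $e(a_1)=e(b_i)$ for some $i$. But $(a_1,b_i)\supset(a_1,b_1)$ meets $\Ups$, which contradicts (H3).
\end{proof}

\begin{remark}\rm
Suppose that (H1) and (H2) hold and $\Gamma$ is bounded. Then $\Ups_\Gamma=\{\lam\in\Ups\mid(\theta,\lam)\in\Gamma\}$ is finite and $Z=\Ups\sm\Ups_\Gamma$ is closed. The sets $\Gamma_j$ increase, so in the proof of Lemma \ref{l:sep} we may take $j$ with $\{\theta\}\times\Ups_\Gamma\subset\Gamma_j$. Then $\Ups\cap J=\Ups_\Gamma$. Adding up the jumps within each interval of Lemma \ref{l:perm} gives the polynomial identity
$$\sum_{\lam\in\Ups_\Gamma}\bigl(z^{p(\lam^+)}-z^{p(\lam^-)}\bigr)=0.$$
At $z=-1$ it has the form of the classical sum formula of degree theory. Its derivative at $z=1$ shows that the jumps of $p$ along $\Gamma$ also add up to zero.
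\end{remark}

\section{Application to Evolution Equations}

Consider \eqref{e:evol} in a Banach space $X$, where $A$ is sectorial with compact resolvent. Let $0\le\alpha<1$, and let $f:X^\alpha\times\R\to X$ be locally Lipschitz, with $f_\lam(0)=0$ and with $\partial_uf_\lam(u)$ continuous in $(u,\lam)$. We take $f$ to be bounded on bounded sets, as is implicit in the compactness results quoted in \cite[Section 5]{ZL}. Then \eqref{e:evol} generates local semiflows $\Phi_\lam$ on $X^\alpha$, and $\tPhi$ is asymptotically compact; see \cite[\S\S3.3, 3.4]{Hen} and \cite[Chap.~I, \S4]{Ryb}. We take $\theta=0$.

The operator $L_\lam=A-\partial_uf_\lam(0)$ is sectorial with domain $D(A)$ \cite[\S1.4]{Hen}. Since $D(A)$ embeds compactly in $X$, it has compact resolvent. Each half-plane $\re z\le c$ therefore contains only finitely many points of its spectrum, all eigenvalues of finite algebraic multiplicity. Let $m(\lam)$ be the total algebraic multiplicity of the eigenvalues with negative real part, and put
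$$\tilde\Ups=\{\lam\mid\sigma(L_\lam)\cap i\R\ne\emptyset\}.$$

\begin{lemma}\label{l:hyp}
If $\lam_*\notin\tilde\Ups$, then $\lam_*\notin\Ups$ and $e(\lam_*)=\Sigma^{m(\lam_*)}$.
\end{lemma}

\begin{proof}
The operator $L_{\lam_*}$ has an exponential dichotomy. So there is $c>0$ such that every bounded solution on $\R$ of $u_t+L_{\lam_*}u=g(t)$, with $g$ bounded and continuous, satisfies $\sup\|u\|_\alpha\le c\sup\|g\|$; see \cite[\S7.6]{Hen}. For $(u,\lam)$ near $(0,\lam_*)$ the mean value inequality gives
$$\|f_\lam(u)-\partial_uf_{\lam_*}(0)u\|\le\|u\|_\alpha/(2c).$$
Hence, for $\lam$ near $\lam_*$, the only complete solution of \eqref{e:evol} in a fixed small ball is $u=0$. Thus $\lam_*\notin\Ups$. The formula for the index of a hyperbolic equilibrium is \cite[Chap.~II, Theorem 3.5]{Ryb}.
\end{proof}

In particular, $m$ is constant on each side of an isolated point $\lam_0$ of $\tilde\Ups$, close to $\lam_0$. If the {\em crossing number} $m(\lam_0^+)-m(\lam_0^-)$ is nonzero, then $e$ is not constant near $\lam_0$, so $\lam_0$ is an essential bifurcation value. This covers hypothesis (A1) of \cite{ZL}, in which a nonempty group of eigenvalues crosses the imaginary axis from right to left while the others stay off it.

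\begin{theorem}[{\cite[Theorem 5.2]{ZL}}]
Suppose that all points of $\tilde\Ups$ are isolated, and that the crossing number at $\lam_0\in\tilde\Ups$ is nonzero. Then the branch of $(0,\lam_0)$ is unbounded or contains a second bifurcation point.
\end{theorem}

\begin{proof}
Each $\lam\notin\Ups$ is a limit of points outside $\tilde\Ups$, and $e$ is constant near $\lam$. So (H2) follows from Lemma \ref{l:hyp}, and Theorem \ref{t:2} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.3]{ZL}}]
Let $f_\lam(u)=\lam u+f(u)$. For every eigenvalue $\mu$ of $A-f'(0)$, the point $(0,\re\mu)$ is a bifurcation point and its branch is unbounded.
\end{theorem}

\begin{proof}
Here $L_\lam=L_0-\lam$, so $\tilde\Ups=\re\sigma(L_0)$ is discrete. The number $m(\lam)$ counts the eigenvalues of $L_0$ with real part less than $\lam$. It is nondecreasing and jumps at every point of $\tilde\Ups$. By Lemma \ref{l:hyp}, $\Ups=\tilde\Ups$, and (H2) and (H3) hold with $p=m$. Apply Theorem \ref{t:3}.
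\end{proof}

\end{document}
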